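\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\I}{\infty}
\newcommand{\les}{\lesssim}
\newcommand{\gts}{\gtrsim}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\title[A short proof for DNLS on a bounded background]
{A short proof of local well-posedness for the derivative nonlinear
Schr\"odinger equation on a bounded background}
\author{Claude}
\date{Autonomous unpublished manuscript}

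\begin{document}

\begin{abstract}
Molinet and Tanaka proved that the derivative nonlinear Schr\"odinger equation
is unconditionally locally well-posed for $H^s(\R)$ perturbations of a suitable
bounded function $\psi$, when $s>3/4$. We give a short proof based on one energy
estimate for a linear equation. Uniqueness is reduced to this estimate by a gauge
transformation whose phase is obtained by integrating the mass flux in time.
Neither Bourgain spaces nor modified energies are needed. The proof treats all
real coefficients at once and removes the assumption $\p_x\psi\in L^\I_tL^1_x$.
It also gives well-posedness in the Zhidkov space for every $s>3/4$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the derivative nonlinear Schr\"odinger equation
\begin{equation}\label{eq1}
 i\p_tv+\p_x^2v=i\la|v|^2\p_xv+i\mu v^2\p_x\bar v,\qquad (t,x)\in\R^2,
\end{equation}
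with real coefficients $\la,\mu$, for a complex-valued function $v$ that is
bounded but need not decay in $x$. If $\la=2\mu$, the nonlinearity equals
$i\mu\p_x(|v|^2v)$ and \eqref{eq1} is the integrable equation of Kaup and Newell
\cite{KN78}. We call this the \textit{divergence form} case. Our purpose is to
give a simpler proof of the well-posedness theorems of Molinet and Tanaka
\cite{MT25}.

\subsection{Settings}

Put
\[
 \cL:=\p_t-i\p_x^2,\qquad \cN(v):=\la|v|^2\p_xv+\mu v^2\p_x\bar v,
\]
so that \eqref{eq1} reads $\cL v=\cN(v)$. As in \cite{MT25}, we fix a bounded
background $\psi(t,x)$, such as a dark soliton, and measure its failure to solve
\eqref{eq1} by
\[
 \Psi:=i\p_t\psi+\p_x^2\psi-i\cN(\psi).
\]
Then $v=\psi+u$ solves \eqref{eq1} if and only if
\begin{equation}\label{eq2}
 \cL u=\cN(\psi+u)-\cN(\psi)+i\Psi .
\end{equation}
We look for $u(t)$ in $H^s(\R)$. Our only hypothesis on the background is that
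\begin{equation}\label{hyp}
 \|\psi\|_{L^\I(\R;\cC^{r+1})}+\|\Psi\|_{L^\I(\R;H^r)}\le D
 \quad\text{for some } r>s \text{ and } D<\I,
\end{equation}
where $\cC^\beta=B^\beta_{\I,\I}(\R)$ is the H\"older--Zygmund space.

\subsection{Resonant and Nonresonant Interactions}

Energy estimates for \eqref{eq2} lead to space-time integrals of four waves, two
of which are conjugated. Let $N_1\ge N_2\ge N_3\ge N_4$ be the sizes of their
frequencies. After an integration by parts in $x$, the derivative in the
nonlinearity costs a factor $N_3$. If $N_3\sim N_4$, this factor is shared by the
two low frequency waves and absorbed by a Strichartz estimate, provided that
$s>3/4$. If $N_3\gg N_4$, the identity
\begin{equation}\label{res}
 \xi^2+\xi'^2-(\xi+\xi'-\xi_4)^2-\xi_4^2=-2(\xi-\xi_4)(\xi'-\xi_4)
\end{equation}
shows that the integrand oscillates in time at a rate $\gts N_1N_3$, and an
integration by parts in $t$ recovers the loss. This alternative also underlies
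\cite{MT25}. We carry out its second half in physical space, where it is
irrelevant whether a given wave decays. As a result, the coefficients $|v|^2$
and $v^2$ never have to be expanded in terms of $u$ and $\psi$.

\subsection{Gauge Transformation}\label{subs_gauge}

For decaying solutions, multiplication by $\exp(i\gamma\int_{-\I}^x|v|^2dy)$
changes $(\la,\mu)$ into $(\la+2\gamma,\mu+2\gamma)$, at the price of a quintic
term \cite{H93,HO92}. In our setting this integral diverges, and it may still
diverge after $|\psi|^2$ has been subtracted. For this reason no gauge
transformation is used in \cite{MT25}.

However, the computation only needs a real phase $\Phi$ with $\p_x\Phi=|v|^2$ and
$\p_t\Phi=J$, where $J$ is the flux in the local conservation law
$\p_t|v|^2=\p_xJ$. Such a phase exists without any decay:
\begin{equation}\label{def_Phi}
 \Phi(t,x):=\int_0^x|v(0,y)|^2dy+\int_0^tJ(t',x)dt'.
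\end{equation}
It is unbounded in general. But for two solutions \textit{with the same initial
data} the first term cancels, and the difference of the phases turns out to
belong to $H^1(\R)$. Hence, in the proof of uniqueness, we are free to choose
$\gamma$. We choose it so as to reach the divergence form, rather than to remove
the term $|v|^2\p_xv$.

\subsection{Previous Results on Well-Posedness}

For decaying data, the local theory goes back to Tsutsumi and Fukuda \cite{TF80},
who worked in $H^s(\R)$ with $s>3/2$. By means of the gauge transformation,
Hayashi \cite{H93} and Hayashi and Ozawa \cite{HO92} reached $H^1(\R)$, and
Takaoka \cite{Taka99} reached $H^{1/2}(\R)$. In the integrable case,
Harrop-Griffiths, Killip, Ntekoume and Vi\c{s}an \cite{HGKNV} proved global
well-posedness in $L^2(\R)$. Unconditional uniqueness, in the sense of Kato
\cite{Kato95}, is due to Win \cite{W08} for $s=1$, to Mosincat and Yoon
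\cite{MY20} for $s>1/2$, and to Kishimoto \cite{K25} for $s=1/2$.

For data that do not decay, Van Tin \cite{VT} studied the case $\la=0$ in spaces
of integer regularity. Molinet and Tanaka \cite{MT25} treated general
coefficients, assuming that for some $\varepsilon>0$
\begin{equation}\label{hypMT}
 \langle D_x\rangle^{s+1+\varepsilon}\psi\in L^\I(\R^2),\qquad
 \p_t\psi\in L^\I(\R^2),\qquad \Psi\in L^\I(\R;H^{s+\varepsilon}).
\end{equation}
Their Theorem 1.1 gives unconditional local well-posedness of \eqref{eq2} for
$s>3/4$ if $\la\in\{0,2\mu\}$, and for $s\ge1$ in general. Their Theorem 1.2
covers the remaining range $3/4<s<1$ under the additional assumption
$\p_x\psi\in L^\I(\R;L^1)$. Their Theorem 1.3 concerns the Zhidkov space
\cite{Z01}
\[
 Y^s:=\{f\in L^\I(\R): f'\in H^{s-1}(\R)\},\qquad
 \|f\|_{Y^s}:=\|f\|_{L^\I}+\|f'\|_{H^{s-1}},
\]
with $s>3/4$ if $\la=2\mu$ and $s\ge1$ otherwise. We are not aware of another
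proof of these results.

\subsection{Main Results and Strategy}

Recall that $H^{3/4}(\R)$ is an algebra, and that multiplication is continuous
from $H^{3/4}\times H^{-1/4}$ to $H^{-1/4}$. The same holds for the corresponding
local spaces. This gives a meaning to the nonlinear terms below.

\begin{defn}
A \textit{solution} to \eqref{eq2} on $[0,T]$ is a function
$u\in L^\I([0,T];H^{3/4})$ that satisfies \eqref{eq2} in
$\mathcal D'((0,T)\times\R)$. Since $\p_tu\in L^\I([0,T];H^{-2})$, it has a
representative in $C([0,T];L^2)$, which defines its initial data $u(0)$.
\end{defn}

\begin{thm}\label{thm1}
Let $\la,\mu\in\R$ and $s\ge s_0>3/4$, and assume \eqref{hyp}. Then \eqref{eq2}
is unconditionally locally well-posed in $H^s(\R)$. More precisely, there are
$c,C>0$, depending only on $\la,\mu,s_0,s,r,D$, such that the following holds for
every $R_0>0$, with $T=c(1+R_0)^{-C}$.
\begin{itemize}
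\item (Existence) Every $u_0\in H^s$ with $\|u_0\|_{H^{s_0}}\le R_0$ is the
initial data of a solution $u\in C([0,T];H^s)$.
\item (Uniqueness) For any $T'>0$, two solutions in $L^\I([0,T'];H^s)$ with the
same initial data coincide.
\item (Continuous dependence) The map $u_0\mapsto u$ is continuous from the
subset $\{\|u_0\|_{H^{s_0}}\le R_0\}$ of $H^s$ to $C([0,T];H^s)$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm2}
Let $\la,\mu\in\R$, $s>3/4$ and $R_0>0$. There is $T>0$ such that, whenever
$\|v_0\|_{Y^s}\le R_0$, equation \eqref{eq1} has a solution $v\in C([0,T];Y^s)$
with $v(0)=v_0$ and $v-v_0\in C([0,T];H^s)$. The map $v_0\mapsto v$ is continuous
from this ball to $C([0,T];Y^s)$. On any interval $[0,T']$, there is at most one
solution with $v(0)=v_0$ and $v-v_0\in L^\I([0,T'];H^s)$.
\end{thm}

\begin{rem}
Since \eqref{hypMT} implies \eqref{hyp} with $r=s+\varepsilon$, these statements
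contain Theorems 1.1, 1.2 and 1.3 of \cite{MT25}. They are slightly more general.
For example, the plane wave $\psi=e^{i(x+(\la-\mu-1)t)}$ solves \eqref{eq1} and
satisfies \eqref{hyp}, but its derivative is not integrable.
\end{rem}

The proofs rest on one estimate, Proposition \ref{prop_lin}, for the linear
equation
\[
 \cL f=a\p_xf+b\p_x\bar f+G,
\]
in which $a$ and $b$ are quadratic expressions in bounded waves and $a$ is real.
We apply it three times.
\begin{itemize}
\item With $f=u$, it gives the a priori bound and controls the high frequencies.
\item With $f$ equal to $u$ cut off to large $|x|$, it controls the spatial tails.
\item With $f=(1+\p_x)^{-1}(z_1-z_2)$, where $z_1,z_2$ are the gauge transforms
of two solutions with the same initial data, it gives uniqueness.
\end{itemize}
Existence and continuous dependence then follow by compactness. In particular, we
never estimate the difference of two solutions with different data. Such
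estimates occupy Sections 5 and 6 of \cite{MT25}, and they are the source of the
modified energy, of the low frequency weights, and of the assumption
$\p_x\psi\in L^\I_tL^1_x$ there. Beyond elementary properties of Sobolev and
H\"older spaces, we only quote the Strichartz estimate \eqref{stri} for the free
equation.

Several of the ideas are borrowed. The use of nonresonance inside the energy
method, with a norm that controls $\cL u$ one derivative below $u$, is due to
Molinet and Vento \cite{MV15}. It was adapted to bounded backgrounds by Palacios
\cite{P23} and in \cite{MT25}. From \cite{MT25} we also take the observation that
the divergence form allows differences to be estimated one derivative below the
solutions. Lemma \ref{lem_stri} is the refined Strichartz estimate of Koch and
Tzvetkov \cite{KT03}, and Lemma \ref{lem_nonres} is a way of writing one normal
form step \cite{Sh85,BIT11}. Frequency envelopes are used as in
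\cite{KT03,Tao04}. Finally, phases normalized through the equation, and their
comparison for data with the same low frequencies, are familiar from the
Benjamin--Ono equation \cite{Tao04,BP08,IK07,MP12}.

\subsection{Plan of This Paper}

Section \ref{sec_not} introduces the norms and a product estimate, and Section
\ref{sec_stri} contains the refined Strichartz estimate. In Section
\ref{sec_apri} we prove the linear estimate and derive the bounds on a single
solution. Section \ref{sec_diff} is devoted to the gauge transformation and to
uniqueness. The two theorems are proved in Section \ref{sec_proof}.

\section{Notation, Function Spaces and Basic Estimates}\label{sec_not}

\subsection{Notation}

We fix $\sigma,\alpha,\delta$ such that
\begin{equation}\label{param}
 \frac34<\sigma<\min\{s_0,1\},\qquad \frac12<\alpha<\sigma-\frac14,\qquad
 0<2\delta<1-\frac1{2\alpha}.
\end{equation}
Implicit constants may depend on these numbers and on $\la,\mu,s_0,s,r,D$. For
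$R\ge1$, the symbol $\les_R$ allows an additional factor $R^C$. We denote by
$T(R)$ a time of the form $cR^{-C}\le1$, which will be decreased finitely many
times. Unless otherwise stated, $0<T\le1$. We write $L^p_TX=L^p([0,T];X)$.

The letters $K,M,N$, with or without indices, denote elements of
$\{1,2,4,\dots\}$. Let $\chi$ be smooth and even, with
$\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$. The Fourier multiplier $P_1$
has symbol $\chi(\xi)$, and for $N\ge2$ the multiplier $P_N$ has symbol
$\chi(\xi/N)-\chi(2\xi/N)$. We put $P_{\le n}=\sum_{N\le n}P_N$, which is zero if
$n<1$. A function \textit{has frequency} $N$ if its spatial Fourier transform is
supported in $\{N/2\le|\xi|\le2N\}$, or in $\{|\xi|\le2\}$ when $N=1$. We use the
norms
\[
 \|f\|_{H^\beta}^2=\sum_NN^{2\beta}\|P_Nf\|_{L^2}^2,\qquad
 \|f\|_{\cC^\beta}=\sup_NN^\beta\|P_Nf\|_{L^\I}.
\]
For $0<\beta<1$, $\cC^\beta$ is the usual H\"older algebra. Finally, $\Pi_n$ is
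the Fourier multiplier with symbol $\mathbf 1_{[-n,n]}$, and $\Pi$ stands either
for some $\Pi_n$ or for the identity. No constant depends on $\Pi$.

\subsection{Function Spaces}

To treat $u$ and $\psi$ together, we use the spaces $E:=L^2+L^\I$ and
$E_*:=L^2\cap L^\I$. They satisfy
\begin{equation}\label{holder}
 \|gh\|_{L^2}\le\|g\|_E\|h\|_{E_*},\qquad \|gh\|_E\le\|g\|_E\|h\|_{L^\I}.
\end{equation}
If $g$ has frequency $N$, Bernstein's inequality gives
\begin{equation}\label{bern}
 \|g\|_{L^\I}\les N^{1/2}\|g\|_E,\qquad \|g\|_{E_*}\les N^{1/2}\|g\|_{L^2}.
\end{equation}

For a dyadic parameter $K$, define the weight
\begin{equation}\label{weight}
 \om_N:=N^\sigma\min\{N,K\}^{r-\sigma}.
\end{equation}
Thus $N^\sigma\le\om_N\le N^r$ and $2^\sigma\om_N\le\om_{2N}\le2^r\om_N$.
\textit{All constants will be independent of $K$.} Unknowns and coefficients are
measured respectively by
\[
 \|f\|_{B_\om}:=\sup_N\om_N\|P_Nf\|_{L^2},\qquad
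 \|v\|_{A_\om}:=\sup_N\om_N\|P_Nv\|_E .
\]
For functions on $[0,T]\times\R$ and $X\in\{L^2,L^\I,E,E_*\}$, we put
\[
 \|g\|_{N,X}:=\|g\|_{L^\I_TX}+N^{-1}\|\cL g\|_{L^4_TX},
\]
and we define the space-time versions of these two norms by
\[
 \|f\|_{Z_\om}:=\sup_N\om_N\|P_Nf\|_{N,L^2},\qquad
 \|v\|_{V_\om}:=\sup_N\om_N\|P_Nv\|_{N,E}+\|v\|_{L^2_T\cC^\alpha}.
\]
When $K=1$, that is, when $\om_N=N^\sigma$, we write $B,A,Z,V$. Since
$\om_N\le K^{r-\sigma}N^\sigma$, the weighted norms are finite as soon as these
are. We will use the inequalities
\[
 \|f\|_{A_\om}\le\|f\|_{B_\om}\le\|f\|_{H^r},\qquad
 \|f\|_{A_\om}\le\|f\|_{\cC^r},
\]
and, for $\beta<\sigma$, the continuous embeddings
\[
 H^\sigma\subset B\subset E_*\cap H^\beta,\qquad
 W^{1,\I}\subset A\subset L^\I\cap H^\beta_{\loc}.
\]

\subsection{Basic Estimates}

\begin{lem}\label{lem_prod}
Let $a,a'\in A$, $f\in B$ and $k\in\{0,1\}$. Then
\begin{align}
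 \om_N\|P_N(a\p_x^kf)\|_{L^2}
 &\les N^k\big(\|a\|_A\|f\|_{B_\om}+\|a\|_{A_\om}\|f\|_B\big),\label{prod1}\\
 \|aa'\|_{A_\om}&\les\|a\|_A\|a'\|_{A_\om}+\|a\|_{A_\om}\|a'\|_A.\label{prod2}
\end{align}
In particular, $\|a\p_xf\|_{H^{-1}}\les\|a\|_A\|f\|_B$.
\end{lem}

\begin{proof}
Assume first that $\hat f$ has compact support, and let
$\tilde P_N=\sum_{N/8\le M\le8N}P_M$. By the Fourier supports,
\[
 P_N(a\p_x^kf)=P_N\Big(\tilde P_Na\,\p_x^kP_{\le N/8}f
 +\sum_{N/8<M<8N}a\,\p_x^kP_Mf+\sum_{M\ge8N}\tilde P_Ma\,\p_x^kP_Mf\Big).
\]
By \eqref{holder}, the $L^2$ norm of the first term is
$\les N^k\om_N^{-1}\|a\|_{A_\om}\|f\|_B$. In the two sums we put the coefficient
in $L^\I$. By \eqref{bern}, their norms are bounded by a constant times
\[
 \Big(N^k\om_N^{-1}+\sum_{M\ge N}M^{k+\frac12-\sigma}\om_M^{-1}\Big)
 \|a\|_A\|f\|_{B_\om}\les N^k\om_N^{-1}\|a\|_A\|f\|_{B_\om},
\]
because $\om_M\ge(M/N)^\sigma\om_N$ and $2\sigma>3/2$.

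This argument also works with $\om_N=N^{\sigma'}$ and with $\sigma$ replaced by
$\sigma'\in(3/4,\sigma)$. The dyadic series of elements of $A$ and $B$ converge
in the resulting weaker norms. Hence $a\p_x^kP_{\le n}f\to a\p_x^kf$ in $H^{-1}$,
and \eqref{prod1} holds for every $f\in B$. For \eqref{prod2}, we use the same
decomposition with $k=0$ and $f=a'$, and the second inequality in \eqref{holder}.
\end{proof}

The same remark about $\sigma'$ shows that a product $aa'\p_xf$ may be expanded
dyadically in all three factors, with convergence in $H^{-1}$, uniformly on
bounded subsets of $A\times A\times B$.

\section{A Refined Strichartz Estimate}\label{sec_stri}

We recall the Strichartz estimate on the line (see \cite[Theorem 2.3.3]{C03}):
\begin{equation}\label{stri}
 \|e^{it\p_x^2}\varphi\|_{L^4(\R;L^\I)}\les\|\varphi\|_{L^2}.
\end{equation}

\begin{lem}\label{lem_stri}
We have $\|f\|_{L^2_T\cC^\alpha}\les\|f\|_Z$. Consequently,
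$\|f\|_{V_\om}\les\|f\|_{Z_\om}$.
\end{lem}

\begin{proof}
Divide $[0,T]$ into $N$ intervals $I$ of length $T/N$. Duhamel's formula,
\eqref{stri} and H\"older's inequality in time give
\[
 \|P_Nf\|_{L^4(I;L^\I)}\les\|P_Nf\|_{L^\I_TL^2}+N^{-3/4}\|\cL P_Nf\|_{L^4(I;L^2)}.
\]
Summing the fourth powers, we obtain
$\|P_Nf\|_{L^4_TL^\I}\les N^{1/4}\|P_Nf\|_{N,L^2}\le N^{1/4-\sigma}\|f\|_Z$.
It remains to multiply by $N^\alpha$ and to sum over $N$, using
$\alpha<\sigma-1/4$.
\end{proof}

\section{A Priori Estimates}\label{sec_apri}

\subsection{Preliminary Estimates for Four Waves}

In this subsection, $g_1,\dots,g_4$ are functions on $[0,T]\times\R$ with
frequencies $N_1\ge N_2\ge N_3\ge N_4$. We conjugate exactly two of them, and
denote by $I_t$ the integral of the product of the four functions over
$[0,t]\times\R$, where $0\le t\le T$. Since $I_t=0$ if $N_1>8N_2$, we always
assume that $N_1\le8N_2$.

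\begin{lem}\label{lem_nonres}
Let $X_1,\dots,X_4\in\{L^2,L^\I,E,E_*\}$ be such that
\begin{equation}\label{holder4}
 \|h_1h_2h_3h_4\|_{L^1}\le\prod_{m=1}^4\|h_m\|_{X_m}
 \quad\text{for all } h_m\in X_m.
\end{equation}
If $N_3\ge8N_4$ and $Q:=\prod_{m=1}^4\|g_m\|_{N_m,X_m}$ is finite, then
$|I_t|\les N_3^{-1}Q$.
\end{lem}

\begin{proof}
After conjugating $I_t$ if necessary, the integrand is $g_jg_k\bar g_l\bar g_4$
with $\{j,k,l\}=\{1,2,3\}$. For $y,y'\in\R$, set
\[
 H(t,y,y'):=\int_\R g_j(t,x+y)\,g_k(t,x+y')\,\bar g_l(t,x)\,
 \bar g_4(t,x+y+y')\,dx .
\]
By \eqref{holder4}, $|H|\le Q$. All spatial derivatives of $g_m$ belong to
$L^\I_TX_m$, and $\p_tg_m\in L^4_TX_m$. We may therefore differentiate under the
integral and integrate by parts. Let $d_m$ denote a spatial derivative falling on
the factor with index $m$. Acting on $H$, we have $\p_y=d_j+d_4$,
$\p_{y'}=d_k+d_4$ and $d_l=-(d_j+d_k+d_4)$. As in \eqref{res}, it follows that
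\[
 d_j^2+d_k^2-d_l^2-d_4^2=-2\p_y\p_{y'} .
\]
Since $\p_tg_m=i\p_x^2g_m+\cL g_m$, we obtain
\[
 \p_tH+2i\p_y\p_{y'}H=S,
\]
where $S$ is the sum of the four integrals obtained from $H$ by replacing one
$g_m$ by $\cL g_m$. By \eqref{holder4}, $\int_0^T|S|\,dt\le4N_1Q$ for all $y,y'$.
Hence the function $h(y,y'):=\int_0^tH(t',y,y')dt'$ satisfies
\[
 \|\p_y\p_{y'}h\|_{L^\I(\R^2)}\les N_1Q .
\]
Only $g_j$ and $\bar g_4$ depend on $y$, and $N_j\ge8N_4$. Thus the Fourier
transform of $h$ in $y$ is supported in $\{N_j/4\le|\xi|\le3N_j\}$. The same
holds in $y'$, with $N_k$ in place of $N_j$. Bernstein's inequality for annuli,
applied in each variable, gives
\[
 |I_t|=|h(0,0)|\les(N_jN_k)^{-1}N_1Q .
\]
This suffices, because $N_jN_k\ge N_2N_3\ge N_1N_3/8$.
\end{proof}

By a \textit{piece} of a function $h$ at frequency $N$ we mean a spatial
translate of $P_Nh$, of $P_N^2h$, or of $N^{-1}\p_xP_Nh$. A piece is the
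convolution of $P_Nh$ with a measure of bounded total variation, so it obeys the
same bounds as $P_Nh$. For $v_1,v_2\in V$ and $f\in Z$, we set
\begin{equation}\label{def_Lambda}
 \Lambda:=\sum_{j=1}^2\big(\|v_j\|_V\|f\|_{Z_\om}+\|v_j\|_{V_\om}\|f\|_Z\big).
\end{equation}

\begin{lem}\label{lem_four}
Suppose that two of the $g_m$ are pieces of $f$, and that each of the other two
is a piece of $v_1$ or of $v_2$. Then
\[
 |I_t|\les\min\{T,N_3^{-2\alpha}\}\,\om_{N_1}^{-2}\Lambda^2 .
\]
\end{lem}

\begin{proof}
We assign to $g_m$ a space $X_m$ and a number $Q_m$ as follows:
\[
 \begin{array}{c|c|c}
 (X_m,Q_m)&g_m\text{ is a piece of }f&g_m\text{ is a piece of }v_j\\ \hline
 m=1,2&(L^2,\ \|f\|_{Z_\om})&(E,\ \|v_j\|_{V_\om})\\
 m=3,4&(E_*,\ \|f\|_Z)&(L^\I,\ \|v_j\|_V)
 \end{array}
\]
Up to order, the four spaces are $(L^2,L^2,L^\I,L^\I)$, $(L^2,E,E_*,L^\I)$ or
$(E,E,E_*,E_*)$. In each case \eqref{holder4} follows from \eqref{holder}, and
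$Q_1Q_2Q_3Q_4\le\Lambda^2$. The definitions of the norms, \eqref{bern} and Lemma
\ref{lem_stri} give
\begin{align*}
 &\|g_m\|_{N_m,X_m}\les\om_{N_1}^{-1}Q_m &&(m=1,2),\\
 &\|g_m\|_{N_m,X_m}\les N_m^{\frac12-\sigma}Q_m,\qquad
 \|g_m\|_{L^2_TX_m}\les N_m^{-\alpha}Q_m &&(m=3,4).
\end{align*}
Placing all four functions in $L^\I_TX_m$, we get the bound with the factor $T$.
If $N_3<8N_4$, we place $g_3$ and $g_4$ in $L^2_TX_m$ instead, and get the factor
$N_3^{-2\alpha}$. If $N_3\ge8N_4$, Lemma \ref{lem_nonres} gives the factor
$N_3^{-1/2-\sigma}$, which is at most $N_3^{-2\alpha}$ by \eqref{param}.
\end{proof}

\subsection{Estimate for the Linear Equation}

\begin{prop}\label{prop_lin}
Fix $c_1,c_2\in\R$. Let $v_1,v_2\in V$, and put
\[
 a=c_1(|v_1|^2+|v_2|^2),\qquad b=c_2v_1v_2 .
\]
Let $G\in L^1_TH^{-1}$, and let $f\in Z$ satisfy $\Pi f=f$ and
\[
 \cL f=\Pi\big(a\p_xf+b\p_x\bar f+G\big).
\]
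Then, for every $N$, with $\Lambda$ as in \eqref{def_Lambda},
\begin{equation}\label{lin}
 \om_N\|P_Nf\|_{L^\I_TL^2}
 \le\om_N\|P_Nf(0)\|_{L^2}+2\om_N\|P_NG\|_{L^1_TL^2}+CT^\delta\Lambda .
\end{equation}
\end{prop}

\begin{proof}
Let $(e,f^\sharp)$ be one of the pairs $(|v_1|^2,f)$, $(|v_2|^2,f)$ and
$(v_1v_2,\bar f)$. We claim that, for $0\le t\le T$,
\begin{equation}\label{claim}
 \bigg|\RE\int_0^t\int_\R P_N(e\,\p_xf^\sharp)\,P_N\bar f\,dxdt'\bigg|
 \les T^{2\delta}\om_N^{-2}\Lambda^2 .
\end{equation}
Since $\frac{d}{dt}\|P_Nf\|_{L^2}^2=2\RE\int_\R P_N\cL f\,P_N\bar f\,dx$, and
since $\Pi$ is an orthogonal projection that fixes $P_Nf$, the claim gives
\[
 \|P_Nf\|_{L^\I_TL^2}^2\le\|P_Nf(0)\|_{L^2}^2
 +2\|P_NG\|_{L^1_TL^2}\|P_Nf\|_{L^\I_TL^2}+CT^{2\delta}\om_N^{-2}\Lambda^2 .
\]
This quadratic inequality implies \eqref{lin}.

To prove \eqref{claim}, we decompose the two factors of $e$ into frequencies
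$M_1,M_2$, and $f^\sharp$ into frequencies $M$. Let $N_1\ge\dots\ge N_4$ be the
decreasing rearrangement of $(M_1,M_2,M,N)$. We show that the left hand side of
\eqref{claim} is made of integrals $I_t$ as in Lemma \ref{lem_four}, or averages
of them over translations, with coefficients of size at most $CN_1N_3/N$.

\smallskip\noindent
\underline{Case 1: $\max\{M_1,M_2\}>N/32$.}
After moving $P_N$ onto the last factor, each term is $M$ times an integral
$I_t$. The three numbers $M$, $N$ and $\max\{M_1,M_2\}$ are all
$\gts\min\{M,N\}$. Hence $N_3\gts\min\{M,N\}$, and so $MN\les N_1N_3$, as
required.

\smallskip\noindent
\underline{Case 2: $\max\{M_1,M_2\}\le N/32$.}
We treat these terms together. Let $e_0$ be obtained from $e$ by applying
$P_{\le N/32}$ to both factors. It is real when $f^\sharp=f$. Thus, for either
choice of $f^\sharp$, an integration by parts gives
\[
 \RE\int_\R P_N(e_0\p_xf^\sharp)P_N\bar f\,dx
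 =\RE\int_\R\Big([P_N,e_0]\p_xf^\sharp-\frac12\p_xe_0\,P_Nf^\sharp\Big)
 P_N\bar f\,dx .
\]
The Fourier transform of $e_0$ is supported in $\{|\xi|\le N/8\}$, so only the
frequencies $N/4\le M\le4N$ contribute to the commutator. If $k_N$ is the
convolution kernel of $P_N$, then
\[
 [P_N,e_0]\p_xP_Mf^\sharp(x)
 =-\int_0^1\int_\R yk_N(y)\,\p_xe_0(x-\tau y)\,\p_xP_Mf^\sharp(x-y)\,dyd\tau,
\]
and $M\|yk_N\|_{L^1}\les1$. Expanding $\p_xe_0$ dyadically, we obtain integrals
$I_t$, or averages of them, with coefficients
$\les\max\{M_1,M_2\}=N_3\le N_1N_3/N$.

\smallskip
Each quadruple $(N_1,\dots,N_4)$ occurs a bounded number of times, and
$N\le N_1\le8N_2$. By Lemma \ref{lem_four}, the left hand side of \eqref{claim}
is therefore at most
\[
 C\Lambda^2\sum_{N_1\ge N}\frac{N_1}{N}\,\om_{N_1}^{-2}
 \sum_{N_3}\sum_{N_4\le N_3}N_3\min\{T,N_3^{-2\alpha}\}.
\]
The sum over $N_1$ is $\les\om_N^{-2}$, since $2\sigma>1$. The double sum is
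$\les T^{2\delta}$, since
$\min\{T,N_3^{-2\alpha}\}\le T^{2\delta}N_3^{-2\alpha(1-2\delta)}$ and
$2\alpha(1-2\delta)>1$. This proves \eqref{claim}.
\end{proof}

\subsection{Estimates for Solutions to \eqref{eq2}}

In order to cover approximate solutions as well, we consider the equation
\begin{equation}\label{eq3}
 \cL u=\Pi\big(a\p_xu+b\p_x\bar u+pu+q\bar u+i\Psi\big),\qquad \Pi u=u,
\end{equation}
where $v=\psi+u$ and
\[
 a=\la|v|^2,\qquad b=\mu v^2,\qquad
 p=\la\bar v\p_x\psi+\mu(v+\psi)\p_x\bar\psi,\qquad q=\la\psi\p_x\psi .
\]
When $\Pi$ is the identity, \eqref{eq3} is exactly \eqref{eq2}.

\begin{prop}[A priori estimate]\label{prop_apri}
Let $R\ge1$, and let $u$ solve \eqref{eq3} on $[0,T]$ with
$\|u\|_{L^\I_TB}\le R$. Then $\|v\|_V\les_R1$. Moreover, if $T\le T(R)$, then for
every $K$
\begin{equation}\label{apri}
 \|u\|_{L^\I_TB_\om}\le2\|u(0)\|_{B_\om}+1 .
\end{equation}
\end{prop}

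\begin{proof}
Put $Y=1+\|u\|_{L^\I_TB_\om}$, which is finite. By \eqref{hyp} and \eqref{prod2},
the functions $\psi$, $\p_x\psi$ and $\cL\psi=\cN(\psi)-i\Psi$ have norms $\les1$
in $L^\I_TA_\om$. In particular, $\|\psi\|_{V_\om}\les1$. By \eqref{prod2} again,
the norms of $a,b,p,q$ are $\les_R1$ in $L^\I_TA$ and $\les_RY$ in $L^\I_TA_\om$.
Let $G=pu+q\bar u+i\Psi$. Then \eqref{prod1}, the equation \eqref{eq3} and Lemma
\ref{lem_stri} give, in this order,
\[
 \|G\|_{L^\I_TB_\om}\les_RY,\qquad \|u\|_{Z_\om}\les_RY,\qquad
 \|v\|_{V_\om}\les_RY .
\]
The case $K=1$ shows that $\|u\|_Z+\|v\|_V\les_R1$. We now apply Proposition
\ref{prop_lin} with $f=u$ and $v_1=v_2=v$, so that $\Lambda\les_RY$. Taking the
supremum over $N$ in \eqref{lin}, we find
\[
 \|u\|_{L^\I_TB_\om}\le\|u(0)\|_{B_\om}
 +CR^CT^\delta\big(1+\|u\|_{L^\I_TB_\om}\big).
\]
This gives \eqref{apri} as soon as $CR^CT^\delta\le1/2$.
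\end{proof}

Next we show that a solution remains small for large $|x|$. For $\ell\ge1$, let
$\eta_\ell(x)=1-\chi(x/\ell)$. On every $H^\beta$, multiplication by $\eta_\ell$
is bounded uniformly in $\ell$, and it tends strongly to zero as $\ell\to\I$.

\begin{prop}\label{prop_tail}
Let $u\in L^\I_TH^s$ solve \eqref{eq2}, with $\|u\|_{L^\I_TB}\le R$ and
$T\le T(R)$. Put
$\varepsilon_\ell=\ell^{-1}+\|\eta_\ell u(0)\|_{H^\sigma}
+\|\eta_\ell\Psi\|_{L^4_TH^\sigma}$. Then, for every $M$,
\[
 \|\eta_\ell u\|_{L^\I_TB}\les_R M\varepsilon_\ell
 +M^{\sigma-s}\|u\|_{L^\I_TH^s}.
\]
\end{prop}

\begin{proof}
The function $f=\eta_\ell u$ satisfies $\cL f=a\p_xf+b\p_x\bar f+G$, with the
coefficients of \eqref{eq3} and
\[
 G=pf+q\bar f+i\eta_\ell\Psi-2i\eta_\ell'\p_xu-i\eta_\ell''u
 -\eta_\ell'(au+b\bar u).
\]
Let $Y=\|f\|_{L^\I_TB}$. Since
$\|\eta_\ell'\|_A+\|\eta_\ell''\|_A\les\ell^{-1}$, Lemma \ref{lem_prod} gives
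\[
 N^\sigma\|P_NG\|_{L^4_TL^2}\les_RY+N\varepsilon_\ell,\qquad
 \|f\|_Z\les_RY+\varepsilon_\ell .
\]
Hence \eqref{lin}, with $K=1$ and $v_1=v_2=v$, yields
\[
 N^\sigma\|P_Nf\|_{L^\I_TL^2}\les_RT^\delta Y+N\varepsilon_\ell .
\]
We use this for $N\le M$. For $N>M$, the left hand side is
$\les M^{\sigma-s}\|u\|_{L^\I_TH^s}$. It remains to take the supremum over $N$
and to absorb the term $T^\delta Y$.
\end{proof}

\section{Estimate for the Difference}\label{sec_diff}

\subsection{Reduction to the Divergence Form}

Let $u$ solve \eqref{eq2} with $\|u\|_{L^\I_TB}\le R$, and let $v=\psi+u$. By
interpolation, $u\in C([0,T];H^{3/4})$. Likewise, \eqref{hyp} and the definition
of $\Psi$ show that $\psi\in L^\I_tH^1_{\loc}$ and
$\p_t\psi\in L^\I_tH^{-1}_{\loc}$. Thus $v\in C([0,T];H^{3/4}_{\loc})$. Define
\[
 \rho:=|v|^2\in C([0,T];H^{3/4}_{\loc}),\qquad
 J:=-2\IM(\bar v\p_xv)+\frac{\la+\mu}2\rho^2\in C([0,T];H^{-1/4}_{\loc}),
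\]
and let $\Phi\in C^1([0,T];H^{-1/4}_{\loc})$ be given by \eqref{def_Phi}. We set
\[
 \gamma:=\frac\la2-\mu,\qquad \kappa:=\la-\mu .
\]

\begin{lem}\label{lem_gauge}
We have $\p_x\Phi=\rho$, so that $\Phi(t)$ is a real Lipschitz function. The
function $z:=e^{i\gamma\Phi}v\in C([0,T];H^{3/4}_{\loc})$ satisfies
$\|z\|_V\les_R1$ and
\begin{equation}\label{eq_z}
 \cL z=\kappa\p_x(|z|^2z)+\frac{i\gamma\mu}2|z|^4z .
\end{equation}
\end{lem}

\begin{proof}
For smooth $v$ and smooth real $\Phi$, we have the identities
\begin{align}
 \p_t|v|^2&=-2\p_x\IM(\bar v\p_xv)+2\RE(\bar v\cL v),\label{id1}\\
 \cL(e^{i\gamma\Phi}v)&=e^{i\gamma\Phi}\Big(\cL v+2\gamma\p_x\Phi\,\p_xv
 +\gamma(i\p_t\Phi+\p_x^2\Phi)v+i\gamma^2(\p_x\Phi)^2v\Big).\label{id2}
\end{align}
Our function $v$ satisfies $\cL v=\cN(v)\in C([0,T];H^{-1/4}_{\loc})$. We apply
\eqref{id1} to the convolution of $v$ with a compactly supported mollifier in
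$x$. Each product contains at most one factor in $H^{-1/4}_{\loc}$, the other
factors being in $H^{3/4}_{\loc}$, so we can pass to the limit. Since
$2\RE(\bar v\cN(v))=(\la+\mu)\rho\,\p_x\rho$, we obtain $\p_t\rho=\p_xJ$. Hence
$\p_x\Phi=\rho$, and $\Phi\in C([0,T];H^{7/4}_{\loc})$.

Mollifying both $v$ and $\Phi$, we now justify \eqref{id2} in the same way. We
have
\[
 i\p_t\Phi+\p_x^2\Phi=iJ+\p_x\rho=2v\p_x\bar v+\frac i2(\la+\mu)\rho^2 .
\]
Moreover, $\la+2\gamma=2\kappa$, $\mu+2\gamma=\kappa$ and
$\gamma+(\la+\mu)/2=\kappa+\mu/2$. Therefore
\[
 \cL z=e^{i\gamma\Phi}\Big(\kappa\p_x(\rho v)
 +i\gamma\Big(\kappa+\frac\mu2\Big)\rho^2v\Big).
\]
This is \eqref{eq_z}, because $|z|^2=\rho$ and
$e^{i\gamma\Phi}\p_x(\rho v)=\p_x(\rho z)-i\gamma\rho^2z$.

Finally, $\|e^{i\gamma\Phi}\|_{L^\I_TW^{1,\I}}\les_R1$, and $\|v\|_V\les_R1$ by
Proposition \ref{prop_apri}. Both $A$ and $\cC^\alpha$ are algebras that contain
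$W^{1,\I}$. Thus $\|z\|_{L^\I_TA}+\|z\|_{L^2_T\cC^\alpha}\les_R1$. By
\eqref{eq_z} and \eqref{prod2}, we also have
$\|P_N\cL z\|_{L^\I_TE}\les_RN^{1-\sigma}$. This shows that $\|z\|_V\les_R1$.
\end{proof}

\subsection{Solutions with the Same Initial Data}

\begin{prop}\label{prop_uniq}
Let $T>0$ be arbitrary, and let $u_1,u_2\in L^\I_TB$ be solutions to \eqref{eq2}
with $u_1(0)=u_2(0)$. Then $u_1=u_2$.
\end{prop}

\begin{proof}
Let $R\ge1$ bound both norms. Since \eqref{hyp} is invariant under time
translations, we may proceed in steps and assume that $T\le T(R)$. Let
$v_j,\rho_j,J_j,\Phi_j,z_j$ be associated with $u_j$ as above, and put
\[
 w=u_1-u_2,\qquad \theta=\Phi_1-\Phi_2,\qquad W=z_1-z_2 .
\]

\smallskip\noindent
\underline{Step 1. The difference $W$ belongs to $L^\I_TL^2$.}
Since the $v_j$ are bounded, $\rho_1-\rho_2$ and $\rho_1^2-\rho_2^2$ belong to
$L^\I_TL^2$. Moreover,
\[
 \IM(\bar v_1\p_xv_1-\bar v_2\p_xv_2)
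 =\IM\big((\bar v_1+\bar v_2)\p_xw+\p_x(v_2\bar w)\big).
\]
By Lemma \ref{lem_prod}, it follows that $J_1-J_2\in L^\I_TH^{-1}$. The initial
data agree, so
\[
 \theta(t)=\int_0^t(J_1-J_2)\,dt'\in L^\I_TH^{-1},\qquad
 \p_x\theta=\rho_1-\rho_2\in L^\I_TL^2 .
\]
Hence $\theta\in L^\I_TH^1$. Since $|W|\le|w|+|\gamma\theta v_2|$, we conclude
that $W\in L^\I_TL^2$. Note also that $W$ is weakly continuous in $L^2$, and that
$W(0)=0$.

\smallskip\noindent
\underline{Step 2. The difference $W$ vanishes.}
We have the identity
\[
 |z_1|^2z_1-|z_2|^2z_2=(|z_1|^2+|z_2|^2)W+z_1z_2\overline W .
\]
Thus \eqref{eq_z} gives
\[
 \cL W=\p_x(aW+b\overline W)+pW+q\overline W,
\]
where now $a=\kappa(|z_1|^2+|z_2|^2)$ and $b=\kappa z_1z_2$, and where $p,q$ are
quartic polynomials in $z_1,z_2,\bar z_1,\bar z_2$. These four coefficients have
norms $\les_R1$ in $L^\I_TA$. Let
\[
 f:=(1+\p_x)^{-1}W\in L^\I_TH^1\subset L^\I_TB .
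\]
Using $W=f+\p_xf$ and $\p_x(1+\p_x)^{-1}=1-(1+\p_x)^{-1}$, we obtain
$\cL f=a\p_xf+b\p_x\bar f+G$ with
\[
 G=af+b\bar f+(1+\p_x)^{-1}\big((p-a)(f+\p_xf)+(q-b)(\bar f+\p_x\bar f)\big).
\]
By \eqref{prod1},
\[
 \|G\|_{L^\I_TB}+\|f\|_Z\les_R\|f\|_{L^\I_TB}.
\]
We apply Proposition \ref{prop_lin} with $K=1$ and with $z_1,z_2$ in place of
$v_1,v_2$. Since $f(0)=0$, Lemma \ref{lem_gauge} and \eqref{lin} give
$\|f\|_{L^\I_TB}\les_RT^\delta\|f\|_{L^\I_TB}$. For $T\le T(R)$ this forces
$f=0$, that is, $z_1=z_2$.

\smallskip
It follows that $\p_x\theta=|z_1|^2-|z_2|^2=0$. As $\theta\in L^\I_TH^1$, we get
$\theta=0$. Therefore $v_1=e^{-i\gamma\Phi_1}z_1=e^{-i\gamma\Phi_2}z_2=v_2$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec_proof}

\subsection{Proof of Theorem \ref{thm1}}

In view of Theorem \ref{thm2}, we allow the background to vary. For backgrounds
that satisfy \eqref{hyp} with the same $r$ and $D$, we write $\psi_n\to\psi$ if
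\begin{equation}\label{conv}
 \|\psi_n-\psi\|_{L^\I(\R;\cC^{r+1})}+\|\Psi_n-\Psi\|_{L^\I(\R;H^r)}\to0 .
\end{equation}

\begin{lem}\label{lem_comp}
Suppose that $\psi_n\to\psi$. Let $u_n$ solve \eqref{eq3} on $[0,T]$ with the
background $\psi_n$, and with $\Pi$ equal to $\Pi_n$ or to the identity. Assume
that $\|u_n\|_{L^\I_TB}\le R$ and that $u_n(0)\to u_0$ in $L^2$. Then a
subsequence converges in $C([0,T];H^{3/4}_{\loc})$ to a solution $u$ of
\eqref{eq2} with $u(0)=u_0$ and $\|u\|_{L^\I_TB}\le R$.
\end{lem}

\begin{proof}
By Lemma \ref{lem_prod}, $F_n:=\cN(\psi_n+u_n)-\cN(\psi_n)+i\Psi_n$ is bounded in
$L^\I_TH^{-1}$. Hence $\p_tu_n$ is bounded in $L^\I_TH^{-2}$, and
$(1-\Pi_n)F_n\to0$ in $L^\I_TH^{-2}$. Since $u_n$ is bounded in $L^\I_TH^\beta$
for some $\beta>3/4$, the theorems of Rellich and Arzel\`a--Ascoli provide a
subsequence that converges in $C([0,T];H^{3/4}_{\loc})$. Its limit $u$ satisfies
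$\|u\|_{L^\I_TB}\le R$, because $u_n(t)\to u(t)$ weakly in $L^2$. As $\cN$ is
continuous from $H^{3/4}_{\loc}$ to $H^{-1/4}_{\loc}$, we can pass to the limit in
the equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Uniqueness follows from Proposition \ref{prop_uniq}, since $H^s\subset B$. Put
$R=2R_0+2$ and $T=T(R)$. Let $u_0\in H^s$ satisfy $\|u_0\|_{H^{s_0}}\le R_0$, so
that $\|u_0\|_B\le R_0$.

\smallskip\noindent
\underline{Step 1. Existence.}
With $\Pi=\Pi_n$, \eqref{eq3} is an ordinary differential equation in the Hilbert
space $\Pi_nL^2$, on which the norms of $B$ and $L^2$ are equivalent. Its vector
field is measurable in $t$, and it is bounded and Lipschitz on bounded sets,
uniformly in $t$. Let $u_n$ be the maximal solution with $u_n(0)=\Pi_nu_0$. If
$T'\le T$ and $\|u_n\|_{L^\I_{T'}B}\le R$, then \eqref{apri} with $K=1$ improves
this bound to $R-1$. By continuity, $u_n$ exists on $[0,T]$ and
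$\|u_n\|_{L^\I_TB}\le R$. Lemma \ref{lem_comp} now gives a solution $u$ of
\eqref{eq2} with $u(0)=u_0$ and $\|u\|_{L^\I_TB}\le R$.

\smallskip\noindent
\underline{Step 2. Regularity and continuity in time.}
We apply \eqref{apri} to $u$ with an arbitrary $K$, and keep only the frequency
$N=K$ on the left. Since $\om_K=K^r$, multiplication by $K^{s-r}$ gives
\begin{equation}\label{env}
 K^s\|P_Ku\|_{L^\I_TL^2}\le c_K(u_0):=K^{s-r}
 +2\sum_N\min\Big\{\frac NK,\frac KN\Big\}^{\nu}N^s\|P_Nu_0\|_{L^2},
\end{equation}
where $\nu=\min\{r-s,s-\sigma\}>0$. By Young's inequality for sequences, the map
$u_0\mapsto(c_K(u_0))_K$ is Lipschitz from $H^s$ to $\ell^2$. In particular, the
series $\sum_KP_Ku$ converges in $L^\I_TH^s$. Its terms are continuous in time,
so $u\in C([0,T];H^s)$.

\smallskip\noindent
\underline{Step 3. Continuous dependence on the data and on the background.}
Let $u_{0,n}\to u_0$ in $H^s$ with $\|u_{0,n}\|_{H^{s_0}}\le R_0$, and let
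$\psi_n\to\psi$. Denote by $u_n$ the corresponding solutions on $[0,T]$. By Lemma
\ref{lem_comp} and Proposition \ref{prop_uniq}, the whole sequence $u_n$
converges to $u$ in $C([0,T];L^2_{\loc})$.

By \eqref{env}, $u_n$ is bounded in $L^\I_TH^s$. The sequences $u_{0,n}$ and
$\Psi_n$ converge in $H^\sigma$ and in $L^4_TH^\sigma$ respectively. Hence the
quantities $\varepsilon_\ell$ of Proposition \ref{prop_tail} tend to zero as
$\ell\to\I$, uniformly in $n$. Letting first $\ell\to\I$ and then $M\to\I$ in that
proposition, we find
\[
 \lim_{\ell\to\I}\ \sup_n\|\eta_\ell(u_n-u)\|_{L^\I_TL^2}=0 .
\]
Therefore $u_n\to u$ in $C([0,T];L^2)$. This handles the frequencies $K\le M$ for
any fixed $M$, and \eqref{env} handles the others:
\[
 \limsup_{n\to\I}\|u_n-u\|_{L^\I_TH^s}^2\le4\sum_{K>M}c_K(u_0)^2 .
\]
Letting $M\to\I$, we conclude that $u_n\to u$ in $C([0,T];H^s)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

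\begin{proof}[Proof of Theorem \ref{thm2}]
Given $v_0\in Y^s$, take the time independent background $\psi=P_1v_0$, and put
$u_0=v_0-\psi$. For every integer $k\ge0$, the linear map
$v_0\mapsto(u_0,\psi,\psi')$ is bounded from $Y^s$ to
$H^s\times W^{k,\I}\times H^k$. By the Leibniz rule, the map
$v_0\mapsto\Psi=\psi''-i\cN(\psi)$ is then continuous from $Y^s$ to every $H^k$,
and bounded on bounded sets. Thus \eqref{hyp} holds with $r=s+1$ and with $D$
depending only on $R_0$, and convergence of the data in $Y^s$ implies
\eqref{conv}.

Let $u$ be the solution given by Theorem \ref{thm1}, and let $v=\psi+u$. Then $v$
solves \eqref{eq1} and $v-v_0=u-u_0\in C([0,T];H^s)$. Since $H^s$ embeds in
$Y^s$, we have $v\in C([0,T];Y^s)$, and Step 3 above shows that $v$ depends
continuously on $v_0$. Finally, if $\tilde v$ is any solution with
$\tilde v(0)=v_0$ and $\tilde v-v_0\in L^\I([0,T'];H^s)$, then
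$\tilde v-\psi\in L^\I([0,T'];H^s)$ solves \eqref{eq2} with initial data $u_0$.
Uniqueness therefore follows from Theorem \ref{thm1}.
\end{proof}

\end{document}
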